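\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tail}{tail}
\newcommand{\myparagraph}[1]{\medskip\noindent{\bf #1}}

\title{Tight Bounds for Frequency Moments via Precision Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Andoni, Krauthgamer and Onak [FOCS 2011] used Precision Sampling to estimate the moment $F_p=\|x\|_p^p$ of a vector $x\in\R^n$ that undergoes insertions and deletions. We determine the complexity of this problem for every fixed $p>2$, every relative error $\eps$ and every failure probability $\delta$. Let $k=\eps^{-2}\ln(1/\delta)$ and
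$m^*=\min\{n,\ n^{1-2/p}(k+k^{2/p}\ln n)\}$.
\begin{itemize}
\item The optimal dimension of a linear sketch is $\Theta(m^*)$. This closes the gap left by Ganguly and Woodruff [ICALP 2018].
\item The optimal space of an arbitrary one-pass algorithm is $\Theta(m^*\log N)$ bits, for every stream length $N\ge n^{24}$.
\item For constant $\delta$, the optimal space is attained by a sketch that changes two counters per update and has $O(1)$ update time. Previously, optimal space with constant update time was known only for constant-factor approximation.
\end{itemize}
The lower bounds come from a converse to Precision Sampling: every streaming algorithm implicitly assigns a precision to each coordinate, and its memory bounds the total precision.

We also answer the question of Andoni, Krauthgamer and Onak about the Precision Sampling Lemma itself. With additive error $\rho$, the optimal average precision is $\Theta(\frac k\rho\ln(1+\frac nk))$.
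\end{abstract}

\section{Introduction}

Precision Sampling was brought to data streams by Andoni, Krauthgamer and Onak~\cite{AKO11}, as a simple substitute for the subsampling technique of Indyk and Woodruff~\cite{IW05}. One multiplies the coordinates of a vector by heavy-tailed random weights, and then examines the entries that have become large. The first application of the method \cite[Theorem~3.1]{AKO11} is a linear sketch of dimension $O(n^{1-2/p}\eps^{-2-4/p}\log n)$ that approximates $F_p$ within a factor $1+\eps$, for fixed $p>2$. Much work has followed, but the upper and lower bounds have not met, either for this problem or for the sampling lemma behind it.

In this paper we give matching bounds for both. We also show that Precision Sampling, combined with a different estimator, achieves the optimal space with constant update time.

\subsection{Streaming Applications}

The input is a vector $x\in\R^n$. An \emph{$(\eps,\delta)$-estimator} must output, for every input and with probability at least $1-\delta$, a number in $(1\pm\eps)\|x\|_p^p$. We consider two models. A \emph{linear sketch} of dimension $m$ draws a random $m\times n$ matrix $A$ and computes its output from $Ax$ and its own random choices. A \emph{streaming algorithm} with $S$ bits of memory makes one pass over at most $N$ updates $x_i\leftarrow x_i\pm1$, starting from $x=0$. It may consult a read-only random string free of charge, and its transition and output functions are arbitrary.

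Throughout, $\eps,\delta\in(0,1/3]$ and
\[
L=\ln\frac1\delta,\qquad k=\frac{L}{\eps^2},\qquad
m^*=\min\Big\{n,\ n^{1-2/p}\big(k+k^{2/p}\ln n\big)\Big\}.
\]
The letters $C,c$ denote positive constants that may change from line to line. They, and the constants in asymptotic notation, depend only on $p$.

\begin{theorem}[Main theorem]\label{thm:main}
Fix $p>2$, and let $n\ge n_0(p)$ and $\eps,\delta\in(0,1/3]$.
\begin{enumerate}
\item[(a)] The least dimension of a linear sketch that is an $(\eps,\delta)$-estimator is $\Theta(m^*)$.
\item[(b)] For every $N\ge n^{24}$, the least memory of a streaming algorithm that is an $(\eps,\delta)$-estimator is $\Theta(m^*\log N)$ bits.
\item[(c)] For $\delta=1/3$, dimension $O(m^*)$ is attained with at most two nonzero entries per column. If $N=n^{O(1)}$, this sketch can be maintained on a word RAM in $O(m^*)$ words of $O(\log n)$ bits, all randomness included, with $O(1)$ worst-case update time.
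\end{enumerate}
\end{theorem}

We compare each part with earlier work.

\begin{description}
\item[Sketching dimension:]
The problem goes back to~\cite{AMS99}. Ganguly~\cite{Gan15} improved the bound of~\cite{AKO11} to $O(n^{1-2/p}(\eps^{-2}+\eps^{-4/p}\log n))$, and Ganguly and Woodruff~\cite{GW18} extended it to $O(m^*)$ for small $\delta$. Building on~\cite{ANPW13,LW13}, they also proved, under restrictions on $\eps$ and $\delta$, the lower bound
\begin{equation}\label{eq:old}
\Omega\Big(n^{1-2/p}\big(\eps^{-2}L+\eps^{-2/p}L^{2/p}\log n\big)\Big).
\end{equation}
In Section~\ref{sec:lower} we replace $\eps^{-2/p}$ by the optimal $\eps^{-4/p}$, and we cover all $\eps$ and $\delta$. The upper bound in (a) is thus due to~\cite{Gan15,GW18}. Section~\ref{sec:high} gives a short proof of it that covers the whole range and works with counters of bounded length.

\item[Space in bits:]
Jiang, Liu and Yu~\cite{JLY26}, using the lifting theorem of~\cite{GLWYZ25}, proved that streaming algorithms need $\log N$ times the smaller of~\eqref{eq:old} and $\Omega(n)$ bits. Their result assumes $\delta>2^{-n^{c}}$ and $N\ge\mathrm{poly}(n/\delta)$. Besides having the optimal dependence on $\eps$, our bound holds for streams of polynomial length however small $\delta$ is. The proof, in Sections~\ref{sec:lower} and~\ref{sec:reduction}, does not use these two results.

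\item[Update time:]
The algorithm of~\cite{Gan15} takes $O(\log^2n)$ time per update. For constant-factor approximation, Andoni~\cite{And17} showed that a single hash table suffices, and Kacham, Pagh, Thorup and Woodruff~\cite{KPTW23} derandomized his algorithm with optimal space and $O(1)$ update time. Section~\ref{sec:fast} obtains these two guarantees for every $\eps$.
\end{description}

We do not optimize the dependence on $p$. Our lower bounds use vectors with entries of both signs, so they do not address streams that are promised to keep $x$ nonnegative.

\subsection{Precision Sampling}

The underlying problem is to estimate a sum $\sum_ia_i$ of unknown numbers $a_1,\dots,a_n\in[0,1]$. A \emph{scheme} first draws precisions $w_1,\dots,w_n\ge1$ from any joint distribution that does not depend on the $a_i$. An adversary who sees the precisions then supplies values $\hat a_i$ with $|\hat a_i-a_i|\le1/w_i$, and the scheme reports an estimate. Its \emph{cost} is $\frac1n\sum_i\E w_i$.

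\begin{definition}[\cite{AKO11}]
A number $\hat a$ is a \emph{$(\rho,f)$-approximator} to $a\ge0$ if $a/f-\rho\le\hat a\le fa+\rho$.
\end{definition}

The scheme must report a $(\rho,e^\eps)$-approximator to $\sum_ia_i$ with probability at least $1-\delta$, for every input and every adversary. For $\delta=1/3$, Lemma~1.2 of~\cite{AKO11} gives cost $O(\rho^{-1}\eps^{-2}\log n)$, conditioned on an event of high probability. Theorem~7.1 there gives a lower bound that is smaller by a factor of about $1/\eps$, and the best possible bound was left open. The answer is as follows.

\begin{theorem}[Optimal Precision Sampling]\label{thm:psl}
For all $n\ge1$, $\rho\in(0,1]$ and $\eps,\delta\in(0,1/3]$, the optimal cost of a scheme is
\[
\Theta\Big(\frac k\rho\,\ln\Big(1+\frac nk\Big)\Big),
\]
where the implied constants are absolute.
\end{theorem}

In particular, the factor $\eps^{-2}$ in~\cite{AKO11} is necessary. We prove the upper bound in Section~\ref{sec:psl} and the lower bound in Section~\ref{sec:psllower}.

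\subsection{Connection to Earlier Techniques}

The estimator in Section~\ref{sec:psl} is the threshold estimator familiar from Priority Sampling~\cite{DLT07}. Hashing a randomly scaled vector into one table is the approach of~\cite{And17}. To reach error $\eps$ in optimal space, one must remove the bias caused by collisions. Ganguly~\cite{Gan15} does so by applying Taylor polynomials to many estimates of each heavy coordinate. Our fast sketch identifies no coordinates. It treats the bias as a function of the table size and cancels it by classical Richardson extrapolation.

Gaussian noise with planted spikes is the standard hard input for $F_p$~\cite{ANPW13,LW13,GW18}. The term with $\log n$ in~\eqref{eq:old} is the cost of \emph{detecting} spikes. We ask instead for a \emph{count} of about $k$ spikes up to a factor $1+O(\eps)$, which forces a constant fraction of them to be visible.

To handle general algorithms, we feed them many random blocks, cancel the blocks at the end, and condition on the intermediate states. This experiment is taken from~\cite{HLY19,JLY26}, where Fourier analysis is then used to extract a linear sketch. We extract only a list of precisions, using de Bruijn's identity and an argument in the spirit of Stam's inequality (see~\cite{DCT91}). The standard concentration inequalities used below (Bernstein, Efron--Stein, Gaussian Poincar\'e and Gaussian concentration) can be found in~\cite{BLM13}.

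\section{Proof of the Upper Bound for Precision Sampling}\label{sec:psl}

As in~\cite{AKO11}, we allow each $\hat a_i$ to be only a $(1/w_i,f)$-approximator, for some $f\in[1,1.5]$, and we produce a $(\rho,fe^\eps)$-approximator. Theorem~\ref{thm:psl} is the case $f=1$.

\myparagraph{The distribution.}
Fix a small absolute constant $\gamma>0$ and put $\tau=\gamma\rho\eps/L$. Draw independent uniform $u_i\in(0,1]$ and set $1/w_i=\max\{\gamma\eps\tau u_i,\ \gamma\rho/n\}$.

\myparagraph{The reconstruction algorithm.}
Report $\sum_ig(\hat a_i,u_i)$, where $g(a,u)=\max\{a,\tau\}\cdot\one[a\ge\tau u]$.\footnote{If only $w_i$ is retained, draw $u_i$ from its conditional distribution given $w_i$.}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:psl}]
We have $w_i\le\gamma^{-2}\rho^{-1}\min\{k/u_i,n\}$. The minimum has expectation $n$ if $n\le k$, and $k(1+\ln(n/k))$ otherwise. This gives the cost.

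For accuracy, define
\[
a_i^+=\frac{fa_i+\gamma\rho/n}{1-\gamma\eps},\qquad
a_i^-=(1-\gamma\eps)\max\{a_i/f-\gamma\rho/n,\ 0\}.
\]
If $\hat a_i\ge\tau u_i$, then $\hat a_i\le fa_i+\gamma\rho/n+\gamma\eps\hat a_i$, so $\hat a_i\le a_i^+$. If $a_i^-\ge\tau u_i$, then $\hat a_i\ge a_i/f-\gamma\rho/n-\gamma\eps a_i^-\ge a_i^-$. Since $g$ is nonnegative and nondecreasing in $a$, every adversary satisfies
\[
g(a_i^-,u_i)\le g(\hat a_i,u_i)\le g(a_i^+,u_i).
\]
Now take fixed numbers $b_i\ge0$ with sum $B$. Each $g(b_i,u_i)$ has mean $b_i$, and is either constant or $\tau$ times a Bernoulli variable. So the total variance is at most $\tau B$. By Bernstein's inequality, with probability at least $1-\delta/2$,
\[
\Big|\sum_ig(b_i,u_i)-B\Big|\le C\big(\sqrt{\tau BL}+\tau L\big)\le C\sqrt\gamma\,(\eps B+\rho).
\]
Apply this to $a^+$ and $a^-$, and take $\gamma$ small. For $\delta=1/3$, Chebyshev's inequality gives the same bound, so pairwise independence suffices.
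\end{proof}

\section{Applications I: Two Counters per Update}\label{sec:fast}

We begin with the ingredients that this section shares with the next.

\myparagraph{Parameters.}
Let $\zeta$ be a large constant, chosen last; no constant $C,c$ in the error analysis depends on it. Put $d=\lceil p/(p-2)\rceil\ge2$ and $K=\zeta k$. Let $m$ be $\zeta n^{1-2/p}(K+K^{2/p}\ln n)$, rounded up to a multiple of $d!$. If $m\ge n$ we store $x$ itself, so assume $m<n$. With $V=n^{1-2/p}K^{2/p}$ and $\eta=V/m$, we have
\begin{equation}\label{eq:eta}
L\le K\le V,\qquad \eta\le\zeta^{-1}\min\{K^{2/p-1},\,1/\ln n\},\qquad \eta^d\le1/K.
\end{equation}

\myparagraph{A smooth threshold.}
Fix an even $C^\infty$ function $\phi_1\ge0$, supported on $1\le|z|\le2$, with $p\int_1^2\phi_1(s)s^{-p-1}ds=1$. Let
\[
\phi_0(z)=|z|^p\cdot p\int_0^{|z|}\phi_1(s)s^{-p-1}ds.
\]
Then $\phi_0$ is even and smooth, vanishes on $[-1,1]$, and equals $|z|^p$ for $|z|\ge2$. For uniform $u\in(0,1]$, the substitution $s=|z|u^{-1/p}$ shows that $\phi_0(z)+\E\phi_1(zu^{-1/p})=|z|^p$.

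Draw independent uniform $u_i$ and set $w_i=\min\{1/u_i,n\}$. We will sketch the two vectors $y^0=x$ and $y^1=(x_iw_i^{1/p})_i$. For a scale $t>0$, write $F(t)=\|x/t\|_p^p$. The cap on $w_i$ is active with probability $1/n$ and $\phi_1$ is bounded, so
\begin{equation}\label{eq:identity}
\Big|\sum_{a\in\{0,1\}}\sum_i\E\phi_a(y_i^a/t)-F(t)\Big|\le C.
\end{equation}

Let $\theta=1/(d+2)$, and define the envelopes $\omega_0(z)=|z|^p\one[|z|\ge\theta]$ and $\omega_1(z)=\one[|z|\ge\theta]$. For $a\in\{0,1\}$ and $0\le j\le2d+2$,
\begin{equation}\label{eq:envelope}
|z|\le\sum_{l=1}^{d+2}|z_l|\quad\Longrightarrow\quad|\phi_a^{(j)}(z)|\le C\sum_{l=1}^{d+2}\omega_a(z_l).
\end{equation}
Indeed, the derivative vanishes unless $|z|>1$, and some $|z_l|$ is at least $\theta|z|$.

Call $t$ \emph{safe} if $F(t)\le K$. For safe $t$, H\"older's inequality gives $\|x/t\|_2^2\le V$. Since $\Pr[w_i\ge s]\le1/s$ and $\E w_i^{2/p}\le p/(p-2)$, every safe $t$ satisfies
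\begin{equation}\label{eq:moments}
\sum_i\E\omega_a(y_i^a/t)\le CF(t),\qquad\sum_i\E(y_i^a/t)^2\le CV.
\end{equation}

\myparagraph{Choosing the scale.}
Each of our sketches yields an estimate $\hat F(t)$ of $F(t)$ for every $t$, and $\hat F(t)=0$ for large $t$. We output $t^p\hat F(t)$ for the largest integer power of two $t$ such that $\hat F(t)\ge2^{-p-1}K$. If the sketch is zero, or there is no such $t$, we output $0$. For $x\ne0$, let $t_0$ be the smallest safe power of two, and let $t_j=2^jt_0$.

\begin{lemma}\label{lem:scale}
Let $J\ge1$ and $C_1$ be constants independent of $\zeta$. If $\zeta$ is large enough, the output lies in $(1\pm\eps)\|x\|_p^p$ whenever
\begin{enumerate}
\item[(i)] $|\hat F(t_j)-F(t_j)|\le C_1\sqrt{KL}$ for $0\le j<J$, and
\item[(ii)] $\hat F(t_j)<2^{-p-1}K$ for all $j\ge J$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\sqrt{KL}=\eps K/\sqrt\zeta$ and $F(t_0)>2^{-p}K$. So $t_0$ passes the test, and the selected scale is $t_j$ for some $0\le j<J$. There $F(t_j)>2^{-pJ}K$, and the relative error is at most $C_12^{pJ}\eps/\sqrt\zeta$.
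\end{proof}

\subsection{Estimating $F_p$ with Constant Probability}

Here $\delta=1/3$. The sketch consists of two hash tables, and is given by Alg.~\ref{alg:sketch} and Alg.~\ref{alg:rec}.

\begin{algorithm}[h]
\caption{Sketching algorithm.}\label{alg:sketch}
For each $i\in[n]$, independently draw $w_i$ as above, a uniform sign $g_i$, and a uniform cell $h(i)\in[m]$.\\
For $a\in\{0,1\}$ and $b\in[m]$, maintain $H^a(b)=\sum_{i:h(i)=b}g_iy_i^a$.
\end{algorithm}

\begin{algorithm}[h]
\caption{Reconstruction at scale $t$.}\label{alg:rec}
For $a\in\{0,1\}$ and $r\in[d]$, form a table $H^a_r$ with $m/r$ cells, by adding up disjoint groups of $r$ consecutive cells of $H^a$.\\
Compute $W^a_r=\sum_b\phi_a(H^a_r(b)/t)$.\\
Return $\hat F(t)=\sum_{a\in\{0,1\}}\sum_{r=1}^d(-1)^{r-1}\binom dr W^a_r$.
\end{algorithm}

\begin{theorem}\label{thm:fast}
This sketch has dimension $2m=O(m^*)$ and two nonzero entries per column. For every $x\in\R^n$, its output lies in $(1\pm\eps)\|x\|_p^p$ with probability at least $0.9$.
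\end{theorem}

\begin{proof}
Fix $a\in\{0,1\}$ and a safe $t$. Write $\phi=\phi_a$, $\omega=\omega_a$ and $z_i=g_iy_i^a/t$. The $z_i$ are independent and symmetric. We bound in turn the tail of one cell, the bias and the variance.

\begin{claim}\label{clm:tail}
Let $I\subseteq[n]$ and $Y=\sum_{i\in I}\chi_iz_i$, where the $\chi_i$ are independent Bernoulli variables of mean $q\le d/m$, independent of $z$. Then $\E\omega(Y)\le C(F(t)+1)/m$. If $a=0$, then also $\E\big[|Y|^{2p-2}\one[|Y|\ge\theta]\big]\le CK^{2-2/p}/m$.
\end{claim}
\begin{proof}
The Fuk--Nagaev inequality~\cite{Nag79} states that, for independent centered $X_i$, $r\ge2$ and $s>0$,
\[
\Pr\Big[\Big|\sum X_i\Big|\ge s\Big]\le C_rs^{-r}\sum\E|X_i|^r+2\exp\Big(-c_rs^2\Big/\sum\E X_i^2\Big).
\]
Apply it with $r=2p$ to $X_i=\chi_iz_i\one[|z_i|\le s]$, and add the probability that some $|\chi_iz_i|$ exceeds $s$. By~\eqref{eq:moments},
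\[
\Pr[|Y|\ge s]\le\frac Cm\sum_i\E\min\{1,|z_i/s|^{2p}\}+2e^{-cs^2/\eta}.
\]
For $a=1$, take $s=\theta$ and use $\int_0^1\min\{1,\alpha^2/u^2\}du\le2\alpha$ with $\alpha=|x_i/(t\theta)|^p$. The exponential term is $O(1/n)$ by~\eqref{eq:eta}.

For $a=0$ and $l\in\{p,2p-2\}$, we have $l<2p$, and hence
\[
\E\big[|Y|^l\one[|Y|\ge\theta]\big]=\int_0^\infty ls^{l-1}\Pr[|Y|\ge\max\{s,\theta\}]\,ds\le\frac Cm\|x/t\|_l^l+\frac Cn .
\]
Finally, $\|x/t\|_l^l\le F(t)^{l/p}$ and $m<n$.
\end{proof}

\begin{claim}\label{clm:bias}
$\big|\sum_{r=1}^d(-1)^{r-1}\binom dr\E W_r^a-\sum_i\E\phi(z_i)\big|\le C$.
\end{claim}
\begin{proof}
Let $f(q)=\E\phi(Y)$, with $Y$ as above and $I=[n]$. Then $\E W_r^a=f(r/m)/(r/m)$. Define commuting operators by $\Delta_z\psi(s)=\frac12(\psi(s+z)+\psi(s-z))-\psi(s)$. By the symmetry of the $z_i$,
\[
f(q)=\Big(\prod_i(1+q\,\E\Delta_{z_i})\,\phi\Big)(0).
\]
Thus $f(0)=0$, $f'(0)=\sum_i\E\phi(z_i)$, and
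\[
f^{(d+1)}(q)=\sum_{i_0,\dots,i_d\text{ distinct}}\E\big[\Delta_{z_{i_0}}\cdots\Delta_{z_{i_d}}\phi(Y')\big],
\]
where $Y'$ is the sum $Y$ with the indices $i_0,\dots,i_d$ omitted.

The value $|\Delta_z\psi(s)|$ is at most $2\sup|\psi|$, and also at most $\frac12z^2\sup|\psi''|$, with suprema over $[s-|z|,s+|z|]$. By~\eqref{eq:envelope}, the expression in brackets is therefore bounded in absolute value by
\[
C\prod_{l=0}^d\min\{1,z_{i_l}^2\}\cdot\Big(\omega(Y')+\sum_{l=0}^d\omega(z_{i_l})\Big).
\]
By independence, \eqref{eq:moments} and Claim~\ref{clm:tail}, for $q\le d/m$ we get
\[
|f^{(d+1)}(q)|\le C(V^{d+1}K/m+V^dK)\le CV^dK.
\]
Taylor's theorem now gives $\E W_r^a=P(r)\pm CK\eta^d$ for $r\in[d]$, where $P$ is a polynomial of degree less than $d$ with $P(0)=f'(0)$. Every such polynomial satisfies $\sum_{r=1}^d(-1)^{r-1}\binom drP(r)=P(0)$, and $K\eta^d\le1$.
\end{proof}

\begin{claim}\label{clm:var}
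$\Var W_r^a\le CK$ for every $r\in[d]$.
\end{claim}
\begin{proof}
Let $Z_i$ be the sum of the other $z_l$ in the cell of $H^a_r$ that contains $i$. It is independent of $z_i$ and has the form treated in Claim~\ref{clm:tail}. Deleting item $i$ decreases $W_r^a$ by $\phi(Z_i+z_i)-\phi(Z_i)$. By the Efron--Stein inequality, for any constants $b_i$,
\[
\Var W_r^a\le\sum_i\E\big(\phi(Z_i+z_i)-\phi(Z_i)-b_i\big)^2.
\]
For $a=1$ take $b_i=0$. The function $\phi$ is bounded, Lipschitz and zero on $[-1,1]$, so the square is at most $C(z_i^2\omega(Z_i)+\omega(z_i))$. The sum is at most $C(VK/m+K)\le CK$.

For $a=0$ take $b_i=\phi(z_i)$, which is not random because $\phi$ is even. Since $|\phi'(s)|\le C|s|^{p-1}$, the difference has absolute value at most $C\min\{|Z_i|,|z_i|\}\max\{|Z_i|,|z_i|\}^{p-1}$. It vanishes if the maximum is below $\theta$. Its square is thus at most
\[
C\big(Z_i^2|z_i|^{2p-2}+z_i^2|Z_i|^{2p-2}\one[|Z_i|\ge\theta]\big).
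\]
Using $\E Z_i^2\le C\eta$, Claim~\ref{clm:tail} and~\eqref{eq:eta}, the sum is at most $C\eta K^{2-2/p}\le CK$.
\end{proof}

We return to the theorem. Let $Q(t)=\sum_{a,r,b}\omega_a(H^a_r(b)/t)$. The three claims and~\eqref{eq:identity} give, for every safe $t$,
\begin{equation}\label{eq:two}
\E(\hat F(t)-F(t))^2\le CK,\qquad \E Q(t)\le C(F(t)+1).
\end{equation}
For all $t\ge t_J$ we have $|\hat F(t)|\le CQ(t)\le CQ(t_J)$, and $F(t_J)\le2^{-pJ}K$. By Markov's inequality, condition~(ii) of Lemma~\ref{lem:scale} holds with probability $0.95$ for a large constant $J$, provided that $\zeta$ is large. By Chebyshev's inequality and a union bound, condition~(i) holds with probability $0.95$ for a suitable $C_1$.
\end{proof}

\subsection{The Running Times}

We now complete the proof of Theorem~\ref{thm:main}(c). Here $x$ is an integer vector with $\|x\|_1\le n^{O(1)}$. If $x\ne0$ then $t_0\ge1/n$, so reconstruction need only try $O(\log n)$ scales.

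The last step of the proof above used only the two bounds~\eqref{eq:two}. Their left sides expand into $n^{O(1)}$ expectations of functions of at most two cells of the tables $H_r^a$. On the relevant range, these functions are bounded by $n^{O(1)}$ and are $n^{O(1)}$-Lipschitz. So, for a large constant $B$, the bounds survive two kinds of change: an error of $n^{-B}$ in each $w_i^{1/p}$, and an error of $n^{-B}$ in total variation in the law of each pair of cells.

We may therefore derive $(u_i,g_i,h(i))$ from a block of $O(\log n)$ random bits, and use counters of $O(\log n)$ bits. For fixed $x$, any pair of cells is then computed by a program that reads the $n$ blocks once, in order, with $O(\log n)$ bits of memory. We use the generator HashPRG of~\cite{KPTW23} in the following form. For all constants $B,\gamma>0$, a seed of $O(n^\gamma)$ words yields $n$ blocks that fool such programs with error $n^{-B}$, and each block can be computed in $O(1)$ time. We take $\gamma<1-2/p$, so the seed fits in $O(m^*)$ words.

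It remains to evaluate $u^{-1/p}$ for $u\in[1/n,1]$. Write $u=2^{-l}u'$ with $u'\in[1,2)$. Store the $O(\log n)$ values $2^{l/p}$, and the Taylor polynomials of $s^{-1/p}$ at $n^\gamma$ equally spaced points of $[1,2]$. Constant degree gives error $n^{-B}$. An update thus takes $O(1)$ word operations.

\section{Applications II: High Confidence}\label{sec:high}

For small $\delta$, we keep the vectors $y^0,y^1$ and the rule for choosing the scale, and replace the hash tables by Gaussian measurements.

\begin{theorem}\label{thm:high}
For all $\eps,\delta\in(0,1/3]$, there is a linear $(\eps,\delta)$-estimator of dimension $O(m^*)$. For $N\ge n$, it yields a streaming algorithm with $O(m^*\log N)$ bits.
\end{theorem}

We need a lemma that combines two standard steps of compressed sensing, sparse approximation and back-projection. Let $\tail_s(y)$ be the $\ell_2$ distance from $y$ to the set of $s$-sparse vectors.

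\begin{lemma}\label{lem:denoise}
Let $m\ge L$ and $L\le s\le n$ be integers. There is a linear sketch of dimension $m+O(s\log n)$ from which, for any fixed $y\in\R^n$, one computes a number $\sigma\ge0$ and a vector $\hat y=y+\sigma G+e$. Here $G\sim\mathcal N(0,I_n)$ is independent of $\sigma$, and with probability $1-O(\delta)$,
\[
\sigma\le C\tail_s(y)/\sqrt m,\qquad\|e\|_2\le C\tail_s(y)\sqrt{L/m}.
\]
\end{lemma}
\begin{proof}
Let $B$ be a normalized Gaussian matrix with $Cs\ln n$ rows. Consider the at most $n^s$ subspaces spanned by $y$ and $s$ standard basis vectors. By the usual bound for Gaussian subspace embeddings and a union bound, with probability $1-\delta$ the matrix $B$ preserves norms within a factor $1\pm\frac12$ on all of them. Let $z$ be an $s$-sparse minimizer of $\|By-Bz\|_2$, and let $r=y-z$. On this event $\|r\|_2\le3\tail_s(y)$.

Let $A$ be an independent $m\times n$ matrix with $\mathcal N(0,1/m)$ entries. From $Ay$ and $z$, compute $\hat y=z+A^\top Ar$ and $\sigma=\|Ar\|_2/\sqrt m$. The case $r=0$ is trivial, so let $v=r/\|r\|_2$. Given $B$ and $Ar$, the component of $A^\top Ar$ orthogonal to $v$ is a centered Gaussian with covariance $\sigma^2(I-vv^\top)$. Complete it to $\sigma G$ by an independent Gaussian in direction $v$. Then
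\[
e=(\|Av\|_2^2-1)\,r-\sigma\langle G,v\rangle v.
\]
With probability $1-O(\delta)$ we have $|\|Av\|_2^2-1|\le C\sqrt{L/m}$ and $|\langle G,v\rangle|\le\sqrt{2L}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
It suffices to fail with probability $O(\delta)$. Apply Lemma~\ref{lem:denoise} to $y^0$ and $y^1$, with $s=\lceil CK\rceil$ for a large enough $C$. The dimension is $O(m)$, because $\log n=O(n^{1-2/p})$. From the results $(\hat y^a,\sigma_a)$, define
\[
\hat F(t)=\sum_{a\in\{0,1\}}\sum_i\psi_{a,\sigma_a/t}(\hat y_i^a/t),\qquad\text{where}\quad
\psi_{a,\sigma}=\sum_{j=0}^{d-1}\frac{(-\sigma^2/2)^j}{j!}\phi_a^{(2j)}.
\]

\begin{claim}\label{clm:gauss}
Fix $a$, a vector $y$ with $\sum_i\omega_a(y_i)=O(K)$, and $\sigma=O(\sqrt\eta)$. With probability $1-\delta$ over $G$, the following holds for all $e$ with $\|e\|_2=O(\sqrt{\eta L})$. The vector $\hat y=y+\sigma G+e$ satisfies
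\[
\Big|\sum_i\psi_{a,\sigma}(\hat y_i)-\sum_i\phi_a(y_i)\Big|\le C\sqrt{KL},
\]
and $\hat y=z+e'$ for some $z,e'$ with $\|z-y\|_\infty\le\frac14$ and $\|e'\|_2\le CK^{1/p}$.
\end{claim}
\begin{proof}
We drop the subscripts. Call $i$ \emph{heavy} if $|y_i|\ge\frac12$, and \emph{light} otherwise. For heavy $i$ put $D_i=\omega(y_i)^{1-1/p}\ge c$, so that $\sum D_i^2\le CK^{2-2/p}$. Taylor's theorem gives, for heavy $i$ and $j<d$,
\[
\E\phi^{(2j)}(y_i+\sigma G_i)=\sum_{l<d-j}\frac{(\sigma^2/2)^l}{l!}\phi^{(2j+2l)}(y_i)\pm C\sigma^{2(d-j)}\omega(y_i).
\]
In $\psi$, the terms with $1\le j+l<d$ cancel. Hence $\E\psi(y_i+\sigma G_i)=\phi(y_i)\pm C\eta^d\omega(y_i)$, and the total bias of the heavy coordinates is $O(1)$. Also $|\psi'(y_i+b)|\le C(D_i+|b|^{p-1})$ for all $b$. By the Poincar\'e inequality, their total variance is at most $C\eta K^{2-2/p}\le CK$.

By~\eqref{eq:eta}, $\|\sigma G\|_\infty\le\frac14$ with probability at least $0.9$, and then the light coordinates contribute zero. So the set of vectors $g$ with
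\[
\|\sigma g\|_\infty\le\tfrac14\qquad\text{and}\qquad\Big|\sum_i\psi(y_i+\sigma g_i)-\sum_i\phi(y_i)\Big|\le C\sqrt K
\]
has Gaussian measure at least $\frac12$. By Gaussian concentration, with probability $1-\delta$ some $g$ in this set is within distance $2\sqrt L$ of $G$. Put $z=y+\sigma g$ and $e'=\hat y-z$. Then
\[
\|e'\|_2\le C\sqrt{\eta L}\le CK^{1/p}\sqrt{L/K}\le CK^{1/p}.
\]
Passing from $z$ to $\hat y$ changes a heavy term by at most $C(D_i|e_i'|+|e_i'|^p)$. It changes a light term only if $|e_i'|\ge\frac14$, and then by at most $C|e_i'|^p$. The total change is at most $C(K^{1-1/p}\|e'\|_2+\|e'\|_2^p)\le C\sqrt{KL}$.
\end{proof}

Rescale $x$ so that $t_0=1$, and let $J$ be a constant. We claim that with probability $1-O(J\delta)$ over the weights, for both values of $a$ and all $0\le j\le J$,
\begin{gather*}
\sum_i\omega_a(y_i^a/t_j)\le C(2^{-pj}K+L),\qquad\sum_i\min\{1,(y_i^a)^2\}\le CV,\\
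\Big|\sum_i\phi_0(y_i^0/t_j)+\sum_i\phi_1(y_i^1/t_j)-F(t_j)\Big|\le C\sqrt{KL}.
\end{gather*}
Indeed, the terms involving $y^0$ are deterministic, and those involving $y^1$ are independent and bounded. So this follows from~\eqref{eq:identity}, \eqref{eq:moments} and Bernstein's inequality, with $C$ independent of $J$.

The first two bounds give $\tail_s(y^a)^2\le CV$. Lemma~\ref{lem:denoise} then provides the hypotheses of Claim~\ref{clm:gauss} for $y^a/t_j$, for each $j<J$. The claim and the third bound give condition~(i) of Lemma~\ref{lem:scale}.

For condition~(ii), use the decomposition $\hat y^a=z+e'$ at scale $1$, and let $t\ge t_J$. A coordinate contributes to $\hat F(t)$ only if $|\hat y_i^a|>1$, and then $|\hat y_i^a|\le2|y_i^a|+2|e_i'|$. By~\eqref{eq:envelope}, its contribution is at most $C(\omega_a(y_i^a/t_J)+|e_i'/t_J|^p)$. Hence $\hat F(t)\le C(2^{-pJ}K+L)\le2^{-p-2}K$, once $J$ and then $\zeta$ are large. Lemma~\ref{lem:scale} now proves the first assertion.

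For the second assertion, the random string specifies the sketching matrix. Its entries are at most $n^2$ in absolute value, except with probability $e^{-n}\le\delta$. Round them to multiples of $N^{-b}$ for a large constant $b$, so that each counter takes $O(\log N)$ bits. The decoder then knows the true sketch up to error $N^{O(1)-b}$. In Lemma~\ref{lem:denoise}, this adds $N^{O(1)-b}$ to the bound on $\|r\|_2$, and leaves $r$ independent of $A$. It also perturbs $\hat y$ and $\sigma$ by $N^{O(1)-b}$. For a nonzero integer vector we have $t_0\ge1/n$, and on the relevant range $\hat F(t)$ is $N^{O(1)}$-Lipschitz in $(\hat y^a,\sigma_a)$ for all $t\ge1/n$. Conditions~(i) and~(ii) therefore persist.
\end{proof}

\section{Applications III: Space Lower Bounds}\label{sec:lower}

We now prove the lower bounds in Theorem~\ref{thm:main}. We may assume $e^{-n}\le\delta\le\delta_0$ for a small absolute constant $\delta_0$. Indeed, a larger $\delta$ is reduced by taking the median of $O(1)$ copies, and at $\delta=e^{-n}$ we already have $m^*=n$. Below, $G$ and $G'$ are independent $\mathcal N(0,I_n)$ vectors, and $e_i$ is the $i$th standard basis vector.

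The following notion lets us treat both models at once.

\begin{definition}
An \emph{observer} consists of a matrix $A$ with $n$ columns, a random vector $Z$ that is independent of the input, and a measurable function $D$. Its \emph{answer} on input $v\in\R^n$ is $D(Av+Z)$. It has \emph{precisions} $w_1,\dots,w_n\ge0$ if $Y=AG+Z$ satisfies
\begin{equation}\label{eq:prec}
\E f(Y+tAe_i)\le e^{w_it^2+1}\big(\E f(Y)^2\big)^{1/2}
\end{equation}
for all $i$, all $|t|\le n$ and all measurable $f\ge0$. An answer is \emph{valid} for $v$ if it lies in $(1\pm\eps)\|v'\|_p^p$ for some $v'$ with $\|v'-v\|_p\le1$.
\end{definition}

Informally, \eqref{eq:prec} says that on a noisy input, the observer sees coordinate $i$ no better than through Gaussian noise of variance about $1/w_i$.

\begin{lemma}[Memory bounds total precision]\label{lem:reduction}
Suppose that there is a linear $(\eps,\delta)$-estimator of dimension $m$. Alternatively, suppose that there is a streaming one with $S$ bits for length $N\ge n^{24}$, and put $m=8(S+1)/\ln N$. In both cases there is a random observer whose precisions satisfy $\E\sum_iw_i\le m$, and whose answer is valid with probability at least $1-2\delta$ for each $v$ with $\|v\|_\infty\le n^2$.
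\end{lemma}

We prove this lemma in Section~\ref{sec:reduction}. Every input distribution used below satisfies $\|v\|_\infty\le n^2$ except with probability $e^{-n}$. So the answer on it is invalid with probability at most $3\delta$.

The second tool says that a spike is invisible if it is placed at random among coordinates of low precision.

\begin{lemma}\label{lem:hide}
Fix an observer, a number $0\le T\le n$, and a nonempty set $B\subseteq[n]$ with $w_iT^2\le\gamma$ for all $i\in B$. Let $I$ be uniform in $B$. For every $x\in\R^n$, the answers on $x+G+G'$ and on $x+Te_I+G+G'$ are within total variation distance $Te^{\gamma+1}/\sqrt{|B|}$.
\end{lemma}
\begin{proof}
Fix a set of answers, and let $f(y)$ indicate that $D(Ax+y)$ belongs to it. Put $\psi_i(y)=\E[G_i'f(y+AG')]$. The variables $G_i'$ are orthonormal, so Bessel's inequality gives $\sum_i\psi_i(y)^2\le1$ for every $y$. Differentiating the Gaussian density gives
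\[
\frac{d}{dt}\E f(y+tAe_i+AG')=\psi_i(y+tAe_i).
\]
By~\eqref{eq:prec} and the Cauchy--Schwarz inequality, the two probabilities of the set differ by at most
\[
\frac1{|B|}\sum_{i\in B}\int_0^T\E|\psi_i(Y+tAe_i)|\,dt
\le\frac{Te^{\gamma+1}}{|B|}\sum_{i\in B}\big(\E\psi_i(Y)^2\big)^{1/2}
\le\frac{Te^{\gamma+1}}{\sqrt{|B|}}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:lower}
In both cases of Lemma~\ref{lem:reduction}, $m=\Omega(m^*)$.
\end{theorem}

Together with Theorem~\ref{thm:high}, this proves parts (a) and (b) of Theorem~\ref{thm:main}.

\begin{proof}
We prove one claim for each term of $m^*$. The first uses one spike with two possible heights, as in~\cite{LW13,GW18}.

\begin{claim}\label{clm:first}
$m\ge c\min\{n,\ n^{1-2/p}k\}$.
\end{claim}
\begin{proof}
Fix $i$, and let $\mu(t)=\E\|te_i+G\|_p$. Put $T=2\mu(0)=O(n^{1/p})$ and $\Delta=15(\eps T+\sqrt L)\le n$. We have $T\le\mu(T)\le\frac32T$. Since $\mu$ is convex and $\mu(T)-\mu(0)\ge T/2$, also $\mu(T+\Delta)\ge\mu(T)+\Delta/2$.

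The $\ell_p$ norm is $1$-Lipschitz with respect to $\ell_2$, and $\sqrt{2L}+1\le2\sqrt L$. So Gaussian concentration shows that, except with probability $4\delta$ in each case, the $p$th root of the answer is
\begin{align*}
&\text{at most }(1+\eps)(\mu(T)+2\sqrt L)&&\text{on input }Te_i+G,\\
&\text{at least }(1-\eps)(\mu(T)+\Delta/2-2\sqrt L)&&\text{on input }(T+\Delta)e_i+G.
\end{align*}
The second value exceeds the first by at least $\Delta/3-3\eps T-4\sqrt L>0$. Thus a threshold test distinguishes the two inputs.

By Markov's inequality, with probability at least $\frac12$ over the observer, both error probabilities of this test are at most $16\delta$. For such an observer, applying~\eqref{eq:prec} to the test gives $\frac12\le e^{w_i\Delta^2+1}\cdot4\sqrt\delta$. Hence $w_i\Delta^2\ge L/4$. Summing over $i$ gives $m\ge nL/(8\Delta^2)$, which proves the claim.
\end{proof}

If $k^{1-2/p}>\ln n$, this already proves the theorem. The next claim covers the remaining case.

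\begin{claim}\label{clm:second}
If $k^{1-2/p}\le\ln n$, then $m\ge c\,n^{1-2/p}k^{2/p}\ln n$.
\end{claim}
\begin{proof}
Here $k$ and $1/\eps$ are at most polylogarithmic in $n$. Let $\nu=\E\|G+G'\|_p^p=\Theta(n)$ and $T=(\nu/k)^{1/p}$. Consider inputs
\[
v=T\xi+G+G',
\]
where the $\xi_i$ are independent Poisson variables. Under the distribution $P_0$ they have mean $k/n$, and under $P_1$ they have mean $(1+20\eps)k/n$. By Markov's inequality, we can fix an observer with $\sum_iw_i\le4m$ whose answer is invalid with probability at most $12\delta$ under each of $P_0$ and $P_1$.

Let $\kappa=\frac12(\frac12-\frac1p)>0$ and $H=\{i:w_iT^2>\kappa\ln n\}$. If $|H|\ge n/1000$, then $4m\ge\kappa n\ln n/(1000T^2)$, which is the claim. Suppose instead that $|H|<n/1000$. Define a hybrid distribution $P_*$, in which $\xi_i$ has mean $k/n$ for $i\in H$ and mean $(1+20\eps)k/n$ for $i\notin H$. We reach a contradiction in three steps.

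\emph{The answers under $P_*$ and $P_0$ are close.}
A sample of $P_*$ is obtained from a sample of $P_0$ by adding a Poisson number of spikes, of mean at most $7k$, at independent uniform positions outside $H$. Add the spikes one at a time, and apply Lemma~\ref{lem:hide} conditionally on the earlier ones. The total variation distance between the answers is at most
\[
7k\cdot eTn^\kappa/\sqrt{n/2}=O(kn^{-\kappa})=o(1).
\]

\emph{The answer under $P_*$ is usually valid.}
The likelihood ratio of $\mathrm{Poi}(\alpha)$ with respect to $\mathrm{Poi}(\beta)$ has second moment $e^{(\alpha-\beta)^2/\beta}$. The laws of $\xi$ under $P_*$ and $P_1$ differ only on $H$. So their likelihood ratio has second moment at most $\exp(400\eps^2k|H|/n)\le e^{0.4L}$. By the Cauchy--Schwarz inequality, the answer under $P_*$ is invalid with probability at most $\sqrt{12\delta e^{0.4L}}=\sqrt{12}\,\delta^{0.3}\le0.01$.

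\emph{Valid answers under $P_*$ and $P_0$ are far apart.}
Under either distribution, $j=\sum_i\xi_i$ is Poisson with mean at most $8k$. It is therefore within $\eps k$ of its mean, except with probability $8/L\le0.01$. On this event, $j\le(1+\eps)k$ under $P_0$, and $(1+18\eps)k\le j\le9k$ under $P_*$. Moreover, with probability $1-o(1)$,
\[
\max_i\xi_i\le1,\qquad\|G+G'\|_\infty\le\ln n,\qquad\|G+G'\|_p^p=(1\pm n^{-1/4})\nu.
\]
Since $T=n^{1/p-o(1)}$, every $v'$ with $\|v'-v\|_p\le1$ then has $\|v'\|_p^p=(1\pm n^{-c})(1+j/k)\nu$, and $n^{-c}=o(\eps)$. So a valid answer is at most $(1+\eps)(2+2\eps)\nu\le(2+5\eps)\nu$ under $P_0$. It is at least $(1-\eps)(2+17\eps)\nu\ge(2+9\eps)\nu$ under $P_*$.

By the last two steps, the answers under $P_0$ and $P_*$ are at total variation distance at least $0.9$. This contradicts the first step.
\end{proof}

The two claims prove the theorem.
\end{proof}

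\section{Proof that Memory Bounds Total Precision}\label{sec:reduction}

We use de Bruijn's identity~\cite{DCT91} in the following form. Let $h$ denote differential entropy in nats. If $X\in\R^n$ has a finite second moment and is independent of $G$, then for $\tau>0$,
\begin{equation}\label{eq:debruijn}
\frac{d}{d\tau}h(X+\tau G)=\frac1\tau\,\E\big\|\E[G\mid X+\tau G]\big\|_2^2 .
\end{equation}
This is the usual statement, because the score of $X+\tau G$ equals $-\E[G\mid X+\tau G]/\tau$.

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
For a linear sketch, we may take the rows of $A$ to be orthonormal. Put $Z=0$ and $w_i=\|Ae_i\|_2^2$, so that $\sum_iw_i\le m$. Then $Y$ is a standard Gaussian vector, and the likelihood ratio of its shift by $tAe_i$ has second moment $e^{w_it^2}$. The Cauchy--Schwarz inequality gives~\eqref{eq:prec}.

Now consider a streaming algorithm. To \emph{feed} it an integer vector $z$ means to give it $\|z\|_1$ unit updates that sum to $z$, in a fixed order. Its transitions and output are defined on streams of any length, although it need only be correct up to length $N$.

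\myparagraph{The random blocks.}
Let $M=n^4$, and let $X_1,\dots,X_M$ be independent $\mathcal N(0,N\cdot I_n)$ vectors. Feed $-\lfloor X_1\rfloor,\dots,-\lfloor X_M\rfloor$, with rounding done coordinatewise. Let $s_0$ be the initial state and $s_r$ the state after block $r$. Let $\Pi$ consist of the algorithm's random string and $s_0,\dots,s_M$.

Conditioning on $\Pi$ restricts each $X_r$ to the set of vectors that lead from $s_{r-1}$ to $s_r$. So the blocks remain independent given $\Pi$, and the law of $X_r$ depends only on the random string, $s_{r-1}$ and $s_r$. The first two of these are independent of $X_r$, and $s_r$ takes at most $2^S$ values. Hence
\begin{equation}\label{eq:entropy}
h(X_r\mid\Pi)\ge h(X_r)-S.
\end{equation}

\myparagraph{Choosing a noise level.}
Let $G_1,\dots,G_M$ be fresh independent $\mathcal N(0,I_n)$ vectors, and define
\[
\Phi(\tau)=\frac1M\sum_r\E\big\|\E[G_r\mid\Pi,\ X_r+\tau G_r]\big\|_2^2 .
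\]
Put $\tau_0=N^{1/8}$ and $\tau_1=N^{1/4}$. Adding independent noise cannot decrease entropy, so $h(X_r+\tau_0G_r\mid\Pi)\ge h(X_r)-S$ by~\eqref{eq:entropy}. Conditioning cannot increase entropy, so
\[
h(X_r+\tau_1G_r\mid\Pi)\le h(X_r)+\tfrac n2\ln(1+N^{-1/2})\le h(X_r)+1.
\]
Apply~\eqref{eq:debruijn} conditionally on $\Pi$, integrate, and average over $\Pi$ and $r$. This gives
\[
\int_{\tau_0}^{\tau_1}\Phi(\tau)\,\frac{d\tau}\tau\le S+1.
\]
So some $\tau\in[\tau_0,\tau_1]$ has $\Phi(\tau)\le8(S+1)/\ln N=m$. Fix this $\tau$, which is not random. Put $\lambda=\tau\sqrt M$ and $U_r=X_r+\tau G_r$.

\myparagraph{The observer.}
Draw $\Pi$. Let $A=I_n$, and let $Z$ have the law of $\lambda^{-1}\sum_rX_r$ given $\Pi$. To compute $D(y)$, resume the algorithm from $s_M$, feed $\lfloor\lambda y\rfloor$, and divide its output by $\lambda^p$. Define
\[
w_i=\frac1M\sum_r\E\Big[\E[G_{r,i}\mid\Pi,U_r]^2\ \Big|\ \Pi\Big],
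\]
so that $\E\sum_iw_i=\Phi(\tau)\le m$.

Fix $v$ with $\|v\|_\infty\le n^2$. Averaged over $\Pi$, the answer on $v$ is the rescaled output of the algorithm on a stream that is independent of its random string. The final vector of that stream is
\[
\Big\lfloor\lambda v+\sum_rX_r\Big\rfloor-\sum_r\lfloor X_r\rfloor=\lambda v',\qquad\text{where}\quad\|v'-v\|_p\le\frac{\sqrt n\,(M+1)}\lambda\le1,
\]
because $\lambda\ge n^5$. Except with probability $e^{-n}\le\delta$, all entries of all $X_r$ are at most $n\sqrt N$ in absolute value. In that case the stream has length $O(n^6\sqrt N)\le N$. So the answer is valid with probability at least $1-2\delta$.

\myparagraph{The precisions.}
It remains to verify~\eqref{eq:prec}. From now on, all expectations are conditional on $\Pi$. Since $M^{-1/2}\sum_rG_r$ is a standard Gaussian vector, we may write $Y=\lambda^{-1}\sum_rU_r$. To shift $Y$ by $te_i$, shift every $G_r$ by $\alpha e_i$, where $\alpha=t/\sqrt M$. The pairs $(G_r,U_r)$ are independent, so
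\[
\E f(Y+te_i)=\E\Big[f(Y)\prod_r\Lambda_r\Big],\qquad\text{where}\quad\Lambda_r=\E\big[e^{\alpha G_{r,i}-\alpha^2/2}\mid U_r\big].
\]
Write $e^{\alpha G_{r,i}-\alpha^2/2}=1+\alpha G_{r,i}+R_r$. A direct calculation gives $\E R_r^2=e^{\alpha^2}-1-\alpha^2\le\alpha^4$, since $|\alpha|\le1$. As $\E\Lambda_r=1$, it follows that
\[
\E\Lambda_r^2=1+\E(\Lambda_r-1)^2\le1+2\alpha^2\,\E\big[\E[G_{r,i}\mid U_r]^2\big]+2\alpha^4 .
\]
Therefore $\prod_r\E\Lambda_r^2\le\exp(2w_it^2+2t^4/M)\le\exp(2w_it^2+2)$ for $|t|\le n$. The Cauchy--Schwarz inequality gives~\eqref{eq:prec}.
\end{proof}

\section{A Tight Lower Bound on the Total Precision}\label{sec:psllower}

As in~\cite[Section~7]{AKO11}, we bound from below the number of precisions above each threshold, and then sum over thresholds. The missing factor $1/\eps$ comes from the choice of hard inputs. We shift a smooth distribution by $O(\eps)$ times its width. The adversary can undo this shift unless $a_i$ is requested to \emph{relative} accuracy $O(\eps)$, and even an exact value carries only $O(\eps^2)$ information about it.

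\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:psl}]
All constants here are absolute. Let $C_0$ be large, and assume first that $n\ge4C_0k$. For $s>0$, call an index $i$ \emph{precise} if $w_i>s/(6\rho)$, and let $E_s$ be the expected number of precise indices. We will show that
\begin{equation}\label{eq:Es}
E_s\ge cnk/s\qquad\text{for all real }s\in[C_0k,\ n/2].
\end{equation}

Let $\chi_i$ be Bernoulli with mean $s/n$, and let $b_i$ have density $2\sin^2(\pi b)$ on $[0,1]$, all independent. For $j\in\{0,1\}$, input $j$ is
\[
a_i=\frac{\rho}{\eps s}\,\chi_i\,(b_i+6\eps j)\in[0,1].
\]
Its sum has mean $\frac\rho\eps(\frac12+6\eps j)$. Since $s\ge C_0k$, a Chernoff bound puts the sum within a factor $1\pm\eps/10$ of its mean, except with probability $\delta/4$. In that case, a $(\rho,e^\eps)$-approximator to the sum is
\begin{align*}
&\text{at most }\tfrac\rho\eps\big(\tfrac12e^{1.1\eps}+\eps\big)<\tfrac\rho\eps\big(\tfrac12+2\eps\big)&&\text{if }j=0,\\
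&\text{at least }\tfrac\rho\eps\big((1-1.1\eps)(\tfrac12+6\eps)-\eps\big)>\tfrac\rho\eps\big(\tfrac12+2\eps\big)&&\text{if }j=1.
\end{align*}
So the scheme determines $j$, with both error probabilities at most $\delta'=5\delta/4\le5/12$. Recall that the Hellinger affinity $\int\sqrt{dP\,dQ}$ is multiplicative over products, and does not decrease under processing. The two laws of $(w,\hat a)$ must therefore have affinity at most $2\sqrt{\delta'(1-\delta')}\le e^{-cL}$.

Let the adversary report $\hat a_i=a_i$ for precise $i$, and $\hat a_i=\frac\rho{\eps s}\chi_ib_i$ for all other $i$. This is allowed, because the error in the second case is at most $6\rho/s\le1/w_i$. Given $w$, the reports are independent, and only the precise ones depend on $j$.

The square root of the density of $b_i$ is Lipschitz on $\R$, and its derivative has $L_2$ norm $\pi$. A shift by $6\eps$ moves it by at most $6\pi\eps$ in $L_2$. So the two laws of a precise report have affinity at least
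\[
1-\frac sn\min\{1,\ 18\pi^2\eps^2\}\ge e^{-360\eps^2s/n},
\]
where we used $s/n\le\frac12$. Multiply over the precise indices and average over $w$. By Jensen's inequality, the two laws of $(w,\hat a)$ have affinity at least $e^{-360\eps^2sE_s/n}$. Comparing with the upper bound $e^{-cL}$ proves~\eqref{eq:Es}.

Integrating over the thresholds,
\[
\frac1n\sum_i\E w_i=\frac1{6\rho n}\int_0^\infty E_s\,ds\ge\frac{ck}\rho\ln\frac n{2C_0k}=\Omega\Big(\frac k\rho\ln\Big(1+\frac nk\Big)\Big).
\]

It remains to treat $n<4C_0k$. Since $k\ln(1+n/k)\le n$, it suffices to prove that the cost is $\Omega(n/\rho)$. A scheme remains correct when $\eps$ and $\delta$ are increased, and $k<10$ at $\eps=\delta=1/3$. So if $n\ge40C_0$, we increase them until $k=n/(4C_0)$ and apply the bound just proved.

If $n<40C_0$, we need only cost $\Omega(1/\rho)$. For $\rho\ge1/3$ this follows from $w_i\ge1$. For $\rho<1/3$, the inputs $0$ and $(3\rho,0,\dots,0)$ have no correct answer in common, since $3e^{-1/3}-1>1$. The adversary can report all zeros for both unless $w_1>1/(3\rho)$. This event must therefore have probability at least $1/3$, and so $\E w_1\ge1/(9\rho)$.
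\end{proof}

\end{document}
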